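\documentclass[journal,onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rem}{Remark}
\newtheorem{dfn}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\setA}{\mathcal{A}}
\newcommand{\CS}{C_{\mathrm{S}}}
\newcommand{\CU}{C_{\mathrm{S}}^{\mathrm{u}}}
\newcommand{\Qi}{\mathsf{Q}^{-1}}

\begin{document}

\title{A Short Proof of the Second-Order Bounds\\ for Wiretap Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short, self-contained proof of the second-order bounds of Yang, Schaefer, and Poor for discrete memoryless and Gaussian wiretap channels. The main simplification is in the discrete converse, where two auxiliary channels, one of them supplied by Farkas' lemma, replace the mixture over types and the optimization that follows it. The argument needs no uniqueness assumption and bounds the third-order term by $\frac12\log n+\bigO(1)$. The underlying one-shot bounds are reproved as well, the converse without its slack parameter.
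\end{abstract}

\section{Introduction}

A transmitter uses a wiretap channel $P_{YZ|X}$ to send a message $W$. The legitimate receiver must recover $W$ from $Y$ with error probability at most $\epsilon$, and the joint law of $W$ and the eavesdropper's observation $Z$ must lie within total variation distance $\delta$ of the product of its marginals. The quantity studied here is $R^*(n,\epsilon,\delta)$, the largest rate at which both requirements can be met in $n$ channel uses.

Its first-order limit, the secrecy capacity, goes back to Wyner~\cite{wyner}, Csisz\'ar and K\"orner~\cite{ck}, and Leung-Yan-Cheong and Hellman~\cite{lh}. Achievable second-order terms were found by Tan~\cite{tan12} and Yassaee et al.~\cite{yag}. Hayashi, Tyagi, and Watanabe~\cite{htw} obtained a strong converse for degraded channels from the conditional independence test of~\cite{tw}. Yang, Schaefer, and Poor~\cite{ysp} sharpened both sides. Their main result is a pair of second-order bounds on $R^*(n,\epsilon,\delta)$~\cite[Ths.~9 and~10]{ysp}, derived from a pair of one-shot bounds~\cite[Ths.~2 and~4]{ysp}; see also the extended version~\cite{ysp19}.

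The achievability proof in~\cite{ysp} combines an optimally smoothed leftover hash lemma with the channel coding expansions of~\cite{tan14,tt15}. The discrete converse mixes one auxiliary channel for each input type, and refers to the proof of~\cite[Th.~48]{ppv} for the maximization over types. That proof treats types near and far from the optimum separately, and relies on the quadratic decay of mutual information and the smoothness of the information variance. Among later works, Regula and Tomamichel~\cite{rt} tighten one-shot privacy amplification in the quantum setting. Li and Anantharam~\cite{la} and Wilde~\cite{wilde} give other wiretap achievability proofs, which control a (weighted) sum of error probability and leakage rather than each separately.

\subsubsection*{Contributions}
We prove the second-order bounds of~\cite{ysp} using no coding theorem. The only outside tools, beyond elementary inequalities and Stirling's formula, are the Berry--Esseen theorem, the minimax theorem, and Farkas' lemma. There are three changes.
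\begin{itemize}
\item The bins are formed by shifting the rows of the codebook independently. Privacy amplification then reduces to computing the variance of an average of independent terms.
\item The one-shot converse uses a randomized test that turns the leakage constraint directly into an acceptance probability. This removes the slack parameter from~\cite[Th.~4]{ysp}.
\item The discrete converse uses only two product channels. The optimal inputs are the solutions of a linear system, so linear programming duality gives one perturbation of the minimax channel that handles every input sequence for which that channel fails.
\end{itemize}

The first item rearranges known ideas. Binning a fixed reliable code is the strategy of~\cite{ysp}. Row shifts are a universal hash family~\cite{cw}, similar in form to the modified Toeplitz family of~\cite{hayashi11}. The truncation and variance estimate are those of soft covering~\cite{hayashi06,cuff},~\cite[Lemma~4]{ysp19}. The second item softens the threshold test of~\cite{ysp}, which descends from~\cite{tw,ppv}. In the third, the minimax channel is the one used in~\cite{htw}. Perturbations of order $n^{-1/2}$ around the optimum are familiar from Tomamichel and Tan~\cite{tt13}, who mix a growing net of output distributions, and from Moulin~\cite{moulin}. Recent relatives are the common perturbed reference state in~\cite[Sec.~4.3]{sf} and the use of dual multipliers to perturb a reference law in an error exponent converse~\cite[Sec.~4.2]{fb}. We are not aware of an earlier appearance of Theorem~\ref{thm:conv} or of the two-channel argument.

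\subsubsection*{Notation}
Logarithms are natural, and $u^+=\max\{u,0\}$. We write $\Phi$ for the standard normal distribution function and $\mathsf{Q}=1-\Phi$. A subscript in $\Pb_x$, $\E_x$, or $\Var_x$ means that the channel input is $x$. For distributions $P,Q$ with densities $p,q$ relative to a common measure,
\[
d(P,Q)=\frac12\int|p-q|=1-\int\min\{p,q\},\qquad E_\gamma(P,Q)=\int(p-\gamma q)^+ .
\]
Finally, $\beta_\alpha(P,Q)$ is the least value of $\E_Q[T]$ over tests $0\le T\le1$ with $\E_P[T]\ge\alpha$.

\section{Channel Model and Secrecy Codes}

\begin{dfn}
An $(M,\epsilon,\delta)$ secrecy code for $P_{YZ|X}$ is a randomized encoder $P_{X|W}$ and a decoder $g$ such that, when $W$ is uniform on $M$ messages,
\[
\Pb[g(Y)\ne W]\le\epsilon\qquad\text{and}\qquad d(P_{WZ},P_WP_Z)\le\delta .
\]
The rate $R^*(n,\epsilon,\delta)$ is the maximum of $\frac1n\log M$ over such codes for $n$ independent uses of the channel.
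\end{dfn}

A codebook is a list of inputs, with repetitions allowed. Splitting a codebook of size $KM$ into $M$ bins of size $K$ defines an encoder, which sends a uniformly chosen entry of bin $W$. These are the uniform-partition codes of~\cite{ysp}. Whatever the bins are, the transmitted entry is uniform over the codebook, so their choice does not affect the probability of decoding that entry.

\section{Main Results}

\subsection{Achievability Bound}

We begin with a direct proof of~\cite[Lemma~1]{ysp}.

\begin{lemma}\label{lem:pa}
Every codebook of size $KM$ can be split into $M$ bins of size $K$ so that, for all $\gamma>0$ and all $Q_Z$,
\begin{equation}\label{eq:pa}
d(P_{WZ},P_WP_Z)\le E_\gamma(P_{XZ},P_XQ_Z)+\frac12\sqrt{\frac{\gamma}{K}\,\E\big[e^{-|\imath(X;Z)-\log\gamma|}\big]} .
\end{equation}
Here $X$ is a uniform entry of the codebook and $\imath(x;\cdot)=\log (dP_{Z|X=x}/dQ_Z)$.
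\end{lemma}

\begin{IEEEproof}
Arrange the codebook as an array $(x_{k,j})$ with $1\le k\le K$ and $j\in\mathbb{Z}_M$. Draw $J_1,\dots,J_K$ independently and uniformly from $\mathbb{Z}_M$, and let bin $m$ consist of the entries $x_{k,m+J_k}$. For a function $f\ge0$ of the input,
\[
\Delta f=\frac1K\sum_{k=1}^K f(x_{k,J_k})-\E[f(X)]
\]
is a centred average of independent terms. The triangle inequality and the variance give, respectively,
\begin{equation}\label{eq:two}
\E|\Delta f|\le2\,\E[f(X)],\qquad \E|\Delta f|\le\sqrt{\E[f(X)^2]/K}.
\end{equation}

Let $p_x$ and $q$ be the densities of $P_{Z|X=x}$ and $Q_Z$. All bins have the same law, so the mean leakage is $\frac12\int\E|\Delta p|$, with $\Delta$ applied to $x\mapsto p_x(z)$ for each $z$. Write $p_x=(p_x-\gamma q)^++a_x$ with $a_x=\min\{p_x,\gamma q\}$, and apply the two bounds in~\eqref{eq:two} to the two parts. The first part contributes at most $E_\gamma(P_{XZ},P_XQ_Z)$. By Cauchy--Schwarz, the second contributes at most
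\[
\frac12\int\sqrt{\E[a_X^2]/K}\le\frac12\sqrt{\frac1K\,\E\int_{q>0}\frac{a_X^2}{q}} .
\]
Since $a_x^2/q=\gamma p_x e^{-|\imath(x;\cdot)-\log\gamma|}$, the mean leakage obeys~\eqref{eq:pa}. So does the leakage of the best choice of shifts, which does not depend on $\gamma$ or $Q_Z$.
\end{IEEEproof}

For a channel with densities and an input law $P_X$, let
\[
\imath_1(x;y)=\log\frac{p_{Y|X}(y|x)}{p_Y(y)},\qquad \imath_2(x;z)=\log\frac{p_{Z|X}(z|x)}{p_Z(z)},
\]
where $p_Y$ and $p_Z$ are induced by $P_X$. Shannon's threshold decoder~\cite{shannon} is all we need to add to Lemma~\ref{lem:pa}.

\begin{thm}\label{thm:ach}
Let $P_X(\setA)>0$. For all $K,M\in\mathbb{N}$ and $\gamma_1,\gamma_2>0$, there is an $(M,\epsilon,\delta)$ secrecy code with codewords in $\setA$ and
\begin{align}
\epsilon&\le\sup_{x\in\setA}\Pb_x[\imath_1(x;Y)\le\log\gamma_1]+\frac{KM}{\gamma_1P_X(\setA)},\label{eq:rel}\\
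\delta&\le\sup_{x\in\setA}\Pb_x[\imath_2(x;Z)>\log\gamma_2]+\frac12\sqrt{\frac{\gamma_2}{K}}.\label{eq:sec}
\end{align}
\end{thm}

\begin{IEEEproof}
Draw $KM$ entries independently from $P_X(\cdot\,|\setA)$, and decode to the unique entry with $\imath_1>\log\gamma_1$, if there is one. For fixed $y$, the mean of $e^{\imath_1(X;y)}$ under $P_X$ is one. By Markov's inequality, an entry that was not sent passes the threshold with probability at most $1/(\gamma_1P_X(\setA))$. The union bound shows that some codebook satisfies~\eqref{eq:rel}. Split it by Lemma~\ref{lem:pa}, with $Q_Z$ of density $p_Z$. Then~\eqref{eq:sec} follows from $E_\gamma(P,Q)\le P[p>\gamma q]$ and $e^{-|u|}\le1$.
\end{IEEEproof}

\begin{rem}
The exact one-shot statement~\cite[Th.~2]{ysp}, which we do not need below, follows by starting from another codebook. Let $P_X(\setA)=1$ and $N=KM$. By~\cite[Ths.~16 and~17]{ppv}, some codebook of size $N$ in $\setA$ has error probability at most the smaller of
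\[
\E\big[\min\{1,(N-1)\Pb[\imath_1(\bar X;Y)\ge\imath_1(X;Y)\,|\,X,Y]\}\big]\quad\text{and}\quad 1-E_{(N-1)/2}(P_{XY},P_XP_Y),
\]
where $\bar X\sim P_X$ is independent of $(X,Y)$. Apply Lemma~\ref{lem:pa} to it, and bound the averages over $X$ by suprema over $\setA$.
\end{rem}

\subsection{Converse Bound}

\begin{thm}\label{thm:conv}
Let $\epsilon+\delta<1$, and let $P_{XYZ}$ be induced by an $(M,\epsilon,\delta)$ secrecy code. For every channel $Q_{Y|Z}$,
\begin{equation}\label{eq:beta}
M\le\frac{1}{\beta_{1-\epsilon-\delta}(P_{XYZ},P_{XZ}Q_{Y|Z})}.
\end{equation}
Moreover, with $\jmath=\log\big(dP_{XYZ}/d(P_{XZ}Q_{Y|Z})\big)$ and any $\gamma>0$,
\begin{equation}\label{eq:tail}
P_{XYZ}[\jmath\le\log\gamma]\le\epsilon+\delta+\gamma/M .
\end{equation}
\end{thm}

\begin{IEEEproof}
We test $P=P_{WXYZ}$ against $Q=P_{WXZ}Q_{Y|Z}$ with
\[
T=\mathbf{1}\{g(Y)=W\}\,\psi(W,Z),\qquad\psi(m,z)=\min\Big\{1,\frac{1}{MP_{W|Z}(m|z)}\Big\}.
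\]
Since
\[
\E_P[\psi]=\E\sum_m\min\{P_{W|Z}(m|Z),1/M\}=1-d(P_{WZ},P_WP_Z),
\]
we have $\E_P[T]\ge1-\delta-\epsilon$. Under $Q$, the variables $W$ and $Y$ are independent given $Z$, so
\[
\E_Q[T]=\E_Q\big[P_{W|Z}(g(Y)|Z)\,\psi(g(Y),Z)\big]\le1/M .
\]
Under both laws, $W$ is distributed as $P_{W|X}$ given $(X,Y,Z)$. Averaging over $W$ thus turns $T$ into a test on $(X,Y,Z)$ with the same two means. This proves~\eqref{eq:beta}, and~\eqref{eq:tail} follows from $\E_P[T]\le P[\jmath>\log\gamma]+\gamma\,\E_Q[T]$.
\end{IEEEproof}

\begin{rem}
The bound of~\cite[Th.~4]{ysp} is $M\le(\tau+\delta)/(\tau\beta_{1-\epsilon-\delta-\tau})$ for $0<\tau<1-\epsilon-\delta$. It follows from~\eqref{eq:beta} because $\beta_\alpha$ is nondecreasing in $\alpha$.
\end{rem}

\subsection{Asymptotic Analysis}

\subsubsection{Discrete memoryless wiretap channel}
Let the alphabets be finite. Fix any $P^*_{VX}$ attaining
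\[
\CS=\max_{P_{VX}}\big(I(V;Y)-I(V;Z)\big),
\]
where $V\to X\to(Y,Z)$ and $V$ takes finitely many values. Under this law, put
\[
V_1=\E\,\Var\Big[\log\frac{P_{Y|V}(Y|V)}{P_Y(Y)}\,\Big|\,V\Big],\qquad V_2=\E\,\Var\Big[\log\frac{P_{Z|V}(Z|V)}{P_Z(Z)}\,\Big|\,V\Big].
\]
For the converse, define
\[
\CU=\max_{P_X}I(X;Y|Z),\qquad\tilde V(P_X)=\E\,\Var\Big[\log\frac{P_{Y|XZ}(Y|X,Z)}{P_{Y|Z}(Y|Z)}\,\Big|\,X\Big],
\]
and let $\Pi$ be the set of inputs attaining $\CU$. Set $V_c=\inf_\Pi\tilde V$ if $\epsilon+\delta\le\frac12$, and $V_c=\sup_\Pi\tilde V$ otherwise.

\begin{thm}\label{thm:dm}
For $\epsilon,\delta\in(0,1)$,
\begin{equation}\label{eq:lower}
R^*(n,\epsilon,\delta)\ge\CS-\sqrt{\frac{V_1}{n}}\,\Qi(\epsilon)-\sqrt{\frac{V_2}{n}}\,\Qi(\delta)+\bigO\Big(\frac{\log n}{n}\Big).
\end{equation}
For $\epsilon,\delta\ge0$ with $0<\epsilon+\delta<1$ and $V_c>0$,
\begin{equation}\label{eq:upper}
R^*(n,\epsilon,\delta)\le\CU-\sqrt{\frac{V_c}{n}}\,\Qi(\epsilon+\delta)+\frac{\log n}{2n}+\bigO\Big(\frac1n\Big).
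\end{equation}
\end{thm}
\begin{IEEEproof}
The two bounds are proved in Appendices~\ref{app:ach} and~\ref{app:conv}.
\end{IEEEproof}

\begin{rem}
This contains~\cite[Th.~9]{ysp}, which also assumes $V_c>0$, requires both maximizers to be unique, and has remainder $\bigO(n^{-1}\log n)$ in~\eqref{eq:upper}.
\end{rem}

\subsubsection{Gaussian wiretap channel}
Now let each channel use be $Y=X+U_1$, $Z=X+U_2$, with $U_k\sim\mathcal{N}(0,N_k)$ and $0<N_1<N_2$. Every codeword must satisfy $\|x^n\|^2\le nP$, where $P>0$. Write $C_k=\frac12\log(1+P/N_k)$. The next result contains~\cite[Th.~10]{ysp}.

\begin{thm}\label{thm:g}
For the Gaussian wiretap channel, \eqref{eq:lower} and~\eqref{eq:upper} hold in the same ranges of $\epsilon,\delta$, with $\CS=\CU=C_1-C_2$ and
\[
V_k=\frac{P^2+2PN_k}{2(P+N_k)^2},\qquad V_c=V_1+V_2-\frac{PN_1}{P+N_1}\Big(\frac1{N_2}+\frac1{P+N_2}\Big).
\]
\end{thm}
\begin{IEEEproof}
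The proof is in Appendix~\ref{app:g}.
\end{IEEEproof}

\subsection{Discussion}

It may help to see why two channels suffice in~\eqref{eq:upper}. Against the minimax channel $Q_0$, every input sequence has a log-likelihood ratio with mean at most $n\CU$. The only obstacle is a sequence whose variance is more favourable than $V_c$. Such a sequence must either lose mean or produce output statistics that disagree with $Q_0$. The variance, the loss, and the disagreement are all \emph{linear} in the letter counts of the sequence. Farkas' lemma therefore yields one direction in which to tilt $Q_0$, and this tilt cancels the advantage of all such sequences at once.

Neither $I(X;Y|Z)$ nor $\tilde V$ is ever differentiated, so optimal inputs on the boundary of the simplex need no separate treatment. With $Z$ constant and $\delta=0$, the same argument proves the $\frac12\log n$ converse of~\cite{tt13} for ordinary discrete memoryless channels with positive dispersion.

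The remaining converse bounds of~\cite{ysp}, including those for partition codes, play no part in its second-order results and are not treated here. The gap between the second-order terms of~\eqref{eq:lower} and~\eqref{eq:upper} is the same as in~\cite{ysp}.

\appendices

\section{Normal Approximation}\label{app:be}

The Berry--Esseen theorem~\cite[Sec.~XVI.5]{feller} states that a sum $S=\sum_i\xi_i$ of independent variables, with mean $\mu$ and variance $\sigma^2>0$, satisfies
\[
\sup_u|\Pb[S\le\mu+\sigma u]-\Phi(u)|\le6\sigma^{-3}\sum_i\E|\xi_i-\E\xi_i|^3 .
\]
We use it in the following routine form, which also covers small or zero variance.

\begin{lemma}\label{lem:be}
For $a\in(0,1)$ and $B>0$ there are $c,n_0>0$ with the following property. Let $S$ be a sum of $n\ge n_0$ independent variables with $\E|\xi_i-\E\xi_i|^3\le B\Var\xi_i<\infty$, and let $\theta=\mu+\sigma\Phi^{-1}(a)$. Then
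\[
\Pb[S\le\theta-c]\le a-\frac1{\sqrt n},\qquad\Pb[S\le\theta+c]\ge a+\frac1{\sqrt n}.
\]
\end{lemma}

\begin{IEEEproof}
Jensen's inequality gives $\Var\xi_i\le B^2$, so $\sigma\le B\sqrt n$. Let $t=\Phi^{-1}(a)$ and $c_0=7B/\min_{|u-t|\le1}\Phi'(u)$. If $\sigma\ge c_0$, then $\Phi(t\pm c_0/\sigma)$ differs from $a$ by at least $7B/\sigma\ge6B/\sigma+1/\sqrt n$. The Berry--Esseen theorem then gives both claims for any $c\ge c_0$. If $\sigma<c_0$, then $\Pb[|S-\theta|\ge c]\le c_0^2(1+t^2)/c^2$ by Chebyshev's inequality. It suffices to make this bound and $1/\sqrt{n_0}$ at most $\frac12\min\{a,1-a\}$.
\end{IEEEproof}

Uniformly bounded summands satisfy the moment condition. In what follows, $n$ is large and all $\bigO(\cdot)$ terms are uniform in the input sequence.

\section{Proof of Theorem~\ref{thm:dm}: Achievability}\label{app:ach}

The encoder can simulate $P^*_{X|V}$, so we regard $V$ as the channel input, with the support of $P_V^*$ as its alphabet. Choose integers $n_v$ summing to $n$ with $|n_v-nP_V^*(v)|\le1$, and let $\setA$ be the set of sequences with these letter counts. We apply Theorem~\ref{thm:ach} with input law $(P^*_V)^n$.

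Let $\rho$ be the probability of $\setA$, and put $I_1=I(V;Y)$ and $I_2=I(V;Z)$. Given an input in $\setA$, the $n$-letter versions $S_1,S_2$ of $\imath_1,\imath_2$ are sums of bounded independent terms. We have
\begin{equation}\label{eq:shell}
\log(1/\rho)=\bigO(\log n),\qquad\E S_k=nI_k+\bigO(1),\qquad\Var S_k=nV_k+\bigO(1),
\end{equation}
where the first estimate is Stirling's formula. The last gives $\sqrt{\Var S_k}=\sqrt{nV_k}+\bigO(1)$, even if $V_k=0$. Set
\[
\log\gamma_1=nI_1-\sqrt{nV_1}\,\Qi(\epsilon)-c',\qquad\log\gamma_2=nI_2+\sqrt{nV_2}\,\Qi(\delta)+c' .
\]
For a large constant $c'$, Lemma~\ref{lem:be} with $a=\epsilon$ and $a=1-\delta$ bounds the suprema in~\eqref{eq:rel} and~\eqref{eq:sec} by $\epsilon-1/\sqrt n$ and $\delta-1/\sqrt n$. Take
\[
K=\lceil n\gamma_2\rceil,\qquad L=\frac{\rho\gamma_1}{K\sqrt n},\qquad M=\max\{1,\lfloor L\rfloor\}\ge\frac L2 .
\]
An $(M,\epsilon,\delta)$ code exists, by Theorem~\ref{thm:ach} if $L\ge1$ and trivially otherwise. Either $I_2>0$ or $I_2=V_2=0$, so $\gamma_2\ge1$ and $K\le2n\gamma_2$. Hence $\log M\ge\log\gamma_1-\log\gamma_2-\bigO(\log n)$, which is~\eqref{eq:lower}.\hfill\IEEEQED

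\section{Proof of Theorem~\ref{thm:dm}: Converse}\label{app:conv}

We use two standard facts.
\begin{itemize}
\item \emph{Minimax theorem}~\cite{fan}. For finitely many real-valued convex functions $f_x$ on a convex set, $\inf\max_xf_x=\sup_p\inf\sum_xp(x)f_x$, where $p$ ranges over probability vectors.
\item \emph{Farkas' lemma}~\cite[Ch.~7]{schrijver}. Let $A$ be a real matrix. If $r^{\mathsf T}p\le0$ for every vector $p\ge0$ with $Ap=0$, then $r\le A^{\mathsf T}u$ entrywise for some vector $u$.
\end{itemize}

\emph{The first channel.} For a channel $Q$ from $Z$ to $Y$, let
\[
\jmath_Q(x,y,z)=\log\frac{P_{Y|XZ}(y|x,z)}{Q(y|z)} .
\]
The mean $\E_x[\jmath_Q]$ is convex and lower semicontinuous in $Q$, and every $P_X$ satisfies
\begin{equation}\label{eq:golden}
\sum_xP_X(x)\,\E_x[\jmath_Q]=I(X;Y|Z)+D(P_{YZ}\|P_ZQ).
\end{equation}
The minimax theorem, applied on the strictly positive channels, gives $\inf_Q\max_x\E_x[\jmath_Q]=\CU$. A limit point $Q_0$ of a minimizing sequence therefore satisfies
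\[
b_x:=\CU-\E_x[\jmath_{Q_0}]\ge0\qquad\text{for all }x .
\]
In particular, $\jmath_{Q_0}$ is finite wherever $P_{YZ|X}$ is positive.

\emph{The second channel.} Put
\[
t=\Phi^{-1}(\epsilon+\delta),\qquad v_x=\Var_x[\jmath_{Q_0}],\qquad r_x=t\,(v_x-V_c)/\sqrt{V_c}.
\]
Suppose that $P_X$ solves the homogeneous linear equations
\[
\sum_xP_X(x)b_x=0,\qquad P_{YZ}(y,z)-P_Z(z)Q_0(y|z)=0\quad\text{for all }y,z .
\]
Then $P_X\in\Pi$ by~\eqref{eq:golden}, and $\sum_xP_X(x)v_x=\tilde V(P_X)$. Hence $\sum_xP_X(x)r_x\le0$ by the definition of $V_c$. By scaling, the same holds for every nonnegative solution. Farkas' lemma gives multipliers $\lambda$ and $u(y,z)$ such that
\begin{equation}\label{eq:farkas}
r_x\le\lambda b_x+\E_x[h(Y,Z)]\qquad\text{for all }x,
\end{equation}
where $h(y,z)=u(y,z)-\sum_{y'}Q_0(y'|z)u(y',z)$. Since $\sum_yQ_0(y|z)h(y,z)=0$,
\[
Q_1(y|z)=Q_0(y|z)\big(1+h(y,z)/\sqrt n\big)
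\]
is a channel for large $n$. We apply Theorem~\ref{thm:conv} with $Q_{Y^n|Z^n}=\frac12Q_0^n+\frac12Q_1^n$.

\emph{One of the two always works.} Fix any input $x^n$. For $k=0,1$, let $\Lambda_k=\sum_i\jmath_{Q_k}(x_i,Y_i,Z_i)$ have mean $\mu_k$ and variance $\sigma_k^2$. Its summands are independent and uniformly bounded, and
\begin{equation}\label{eq:mix}
\jmath\le\min\{\Lambda_0,\Lambda_1\}+\log2 .
\end{equation}
Let $\bar r=n^{-1/2}\sum_ir_{x_i}=t(\sigma_0^2-nV_c)/\sqrt{nV_c}$. Then
\begin{equation}\label{eq:gain}
t\sigma_0-t\sqrt{nV_c}=\bar r\,\frac{\sqrt{nV_c}}{\sigma_0+\sqrt{nV_c}}\le\bar r^{\,+}.
\end{equation}
Next, $\jmath_{Q_1}=\jmath_{Q_0}-h/\sqrt n+\bigO(1/n)$. Thus $\Var[\Lambda_1-\Lambda_0]=\bigO(1)$, and so $\sigma_1=\sigma_0+\bigO(1)$. Once $\sqrt n\ge\lambda$, the inequalities $b_x\ge0$ and~\eqref{eq:farkas} give
\[
\mu_0\le n\CU,\qquad\mu_1=n\CU-\sum_i\Big(b_{x_i}+\frac{\E_{x_i}[h]}{\sqrt n}\Big)+\bigO(1)\le n\CU-\bar r+\bigO(1).
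\]
Choose $k=0$ if $\bar r\le0$, and $k=1$ otherwise. In both cases~\eqref{eq:gain} yields
\[
\mu_k+t\sigma_k\le n\CU+t\sqrt{nV_c}+\bigO(1).
\]

Let $\log\gamma=n\CU+t\sqrt{nV_c}+c'$ for a large constant $c'$. By Lemma~\ref{lem:be} and~\eqref{eq:mix},
\begin{equation}\label{eq:final}
\Pb_{x^n}[\jmath\le\log\gamma]\ge\epsilon+\delta+1/\sqrt n\qquad\text{for every }x^n .
\end{equation}
Averaging over the input of the code and comparing with~\eqref{eq:tail}, we get $M\le\gamma\sqrt n$. As $t=-\Qi(\epsilon+\delta)$, this is~\eqref{eq:upper}.\hfill\IEEEQED

\section{Proof of Theorem~\ref{thm:g}}\label{app:g}

Error probability and leakage depend only on the two marginal channels. We may therefore assume that $U_2-U_1\sim\mathcal{N}(0,N_2-N_1)$ is independent of $U_1$. Take $P_X=\mathcal{N}(0,P)$. At input $x$,
\begin{equation}\label{eq:gi}
\imath_k=C_k+\frac{x^2+2xU_k-(P/N_k)U_k^2}{2(P+N_k)},\qquad k=1,2 .
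\end{equation}
By rotational invariance, the joint law of the $n$-letter sums $S_1,S_2$ depends on $x^n$ only through $s=\|x^n\|^2/n\in[0,P]$. We may thus take $x_i=\sqrt s$ for all $i$. The summands are then i.i.d., with
\begin{gather*}
\E\,\imath_k=C_k-\frac{P-s}{2(P+N_k)},\qquad\Var\imath_k=\frac{P^2+2sN_k}{2(P+N_k)^2},\\
\operatorname{Cov}(\imath_1,\imath_2)=\frac{N_1(2s+P^2/N_2)}{2(P+N_1)(P+N_2)} .
\end{gather*}
Each of $\imath_1$, $\imath_2$, and $\imath_1-\imath_2$ is a nonconstant polynomial in the nondegenerate Gaussian vector $(U_1,U_2)$. By continuity on $[0,P]$, their variances are bounded away from zero and their third absolute moments are bounded. So Lemma~\ref{lem:be} applies with a single $B$.

\emph{Achievability.} Let $\setA=\{x^n:nP-1\le\|x^n\|^2\le nP\}$. Stirling's formula, applied to the $\chi^2_n$ density, shows that $P_X^n(\setA)$ is of order $n^{-1/2}$. Hence~\eqref{eq:shell} holds with $I_k=C_k$, and the choices of $\gamma_1,\gamma_2,K,M$ in Appendix~\ref{app:ach} give~\eqref{eq:lower}.

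\emph{Converse.} Let $Q_{Y^n|Z^n}=P_{Y|Z}^n$, with $P_{Y|Z}$ induced by $P_X$. Since $X\to Y\to Z$, Bayes' rule gives $\jmath=S_1-S_2$. Its mean is $n\CS-n\kappa(P-s)$, where
\[
\kappa=\frac1{2(P+N_1)}-\frac1{2(P+N_2)}>0 .
\]
Its variance is $nv(s)$, where $v$ is affine and positive on $[0,P]$ and $v(P)=V_c$. In particular, $\sqrt v$ is Lipschitz. With $t=\Phi^{-1}(\epsilon+\delta)$, it follows that for large $n$ and all $s\in[0,P]$,
\[
n\CS-n\kappa(P-s)+t\sqrt{nv(s)}\le n\CS+t\sqrt{nV_c}.
\]
Lemma~\ref{lem:be} now gives~\eqref{eq:final} for every admissible $x^n$, and~\eqref{eq:tail} again yields $M\le\gamma\sqrt n$.\hfill\IEEEQED

\end{document}
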